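\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Rotation Intervals]{Rotation Forms and Rotation Intervals for Equations Almost Periodic in Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar equations $x'=\varphi(t,x)$ that are almost periodic in both variables. Aliste-Prieto and J\"ager asked whether such a system has a unique rotation number whenever its rotation interval avoids $0$. We show that the answer is no, for every frequency module that has no period. Any compact interval is then the rotation interval of a smooth equation, and if the interval is not a point we can arrange that, for almost every phase, no solution has an average speed. For an arbitrary frequency module, we determine exactly which intervals occur. We also obtain a planar Brownian motion with quasiperiodic drift that violates the law of large numbers, and bistable fronts with no speed of propagation. The construction iterates the rotation forms and shape changes that were developed for tiling spaces.
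\end{abstract}

\maketitle

\section{Introduction}

Rotation theory began with Poincar\'e's discovery \cite{Poincare} that, when $\varphi$ is doubly periodic, all solutions of
\be\label{ode} x'=\varphi(t,x) \ee
share an average speed $\lim_{t\to\infty}x(t)/t$, the {\em rotation number}. If $\varphi$ is only almost periodic, three questions arise:
\begin{enumerate}
\item Does the rotation number still exist?
\item If not, which intervals of speeds can take its place?
\item Does noise or diffusion restore a definite speed?
\end{enumerate}

The first question is well understood as long as $\varphi$ keeps one period. If $\varphi$ is periodic in $x$, the rotation number exists by work of Johnson and Moser \cite{JM} and Herman \cite{Herman}. If $\varphi$ is periodic in $t$, one is iterating a map of the line with almost periodic displacement. Kwapisz \cite{Kwapisz} proved that the rotation number of such a map is unique when the displacement is bounded away from zero, and Aliste-Prieto \cite{AP} proved a similar theorem for quasicrystals. In these settings uniqueness can only fail when orbits come arbitrarily close to stopping.

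Aliste-Prieto and J\"ager \cite{AJ} proved a semi-conjugacy theorem that also covers systems almost periodic in {\em both} variables. They asked \cite[Questions 4.12(a)]{AJ} whether the simplest of these, which are quasiperiodic in each variable, always have a unique rotation number when $0$ is not in the rotation interval. As far as we know, this has remained open. The purpose of this paper is to answer it, along with the three questions above.

The closest earlier phenomenon that we know of is Avila's unpublished counterexample to the Franks--Misiurewicz conjecture \cite{FM}, reported in \cite{KPS}. It is a diffeomorphism of $\T^2$ whose rotation set is a segment without rational points. In our problem the dynamics must come from a scalar equation, and we prescribe the frequencies and the interval in advance. There are also multiscale {\em random} media in which the law of large numbers or homogenization fails \cite{BZZ, BHT, Ziliotto}. Those media have features of size one at every scale. An almost periodic medium cannot be built that way, since it is a {\em uniform} limit of trigonometric polynomials.

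Our main tool comes from Aliste-Prieto, Rand and Sadun \cite{ARS}. They describe a map of a one-dimensional tiling space by a {\em rotation form} in place of a number, and use the {\em shape change} \cite{CS} defined by that form to compare the map with a uniform translation. We apply this idea in space-time, where one shape change straightens a whole pencil of rotation forms at once. This lets us substitute one pencil into another. Iterating, we get forms whose average slopes stay far apart while their kernels converge uniformly. The successive changes of coordinates are in the spirit of Anosov and Katok \cite{AK}.

\subsection{Statements of the main theorems}

Let $\Lambda\subset\R^2$ be a countable group of frequencies, and let $\Omega$ be its compact dual. Each $\Phi\in C(\Omega)$ gives a family of almost periodic functions $\varphi_\omega(t,x)$, indexed by the {\em phase} $\omega\in\Omega$. We write $\Phi\in\A(\Lambda)$ if these are uniformly Lipschitz in $x$, and we write $\rot(\Phi)$ for the rotation interval of (\ref{ode}). Section \ref{sec-defn} has the details. The group of {\em periods} is
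\[ \Per(\Lambda)=\{z\in\R^2 : \lambda\cdot z\in\Z \hbox{ for all } \lambda\in\Lambda\}. \]
It is trivial exactly when $\Lambda$ is dense, as it is for three generic frequencies. A set of phases is {\em large} if it is residual and has full Haar measure.

\begin{theorem}\label{main1}
Let $\Lambda$ be dense in $\R^2$, let $a<b$, and let $\eta>0$. There exists $\Phi\in\A(\Lambda)$ with the following properties.
\begin{enumerate}
\item Each $\varphi_\omega$ is $C^\infty$, with bounded derivatives of all orders. Its values lie in $(a-\eta,b+\eta)$ and its first derivatives are bounded by $\eta$.
\item $\rot(\Phi)=[a,b]$.
\item For a large set of phases $\omega$, every solution of $x'=\varphi_\omega(t,x)$ has
\[ \liminf_{t\to\infty}\frac{x(t)}{t}=a, \qquad \limsup_{t\to\infty}\frac{x(t)}{t}=b. \]
\end{enumerate}
\end{theorem}

Taking $a>0$ answers the question of \cite{AJ} in the negative. Example \ref{ex-forced} does the same in discrete time. No Liouville condition on the frequencies is involved.

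Every single point is a rotation interval, since $\Phi$ may be constant. The remaining intervals are classified as follows.

\begin{theorem}\label{main2}
Let $\Lambda$ be any countable subgroup of $\R^2$, and let $a<b$. There exists $\Phi\in\A(\Lambda)$ with $\rot(\Phi)=[a,b]$ if and only if
\[ \Per(\Lambda)\subset\R\,(1,a) \qquad\hbox{or}\qquad \Per(\Lambda)\subset\R\,(1,b). \]
\end{theorem}

Next we add noise. Given constants $\sigma_1,\sigma_2\ge0$ and independent standard Brownian motions $W^1,W^2$, let $Z_s=(t_s,x_s)$ solve
\be\label{sde} dt_s=ds+\sigma_1\,dW^1_s, \qquad dx_s=\varphi_\omega(Z_s)\,ds+\sigma_2\,dW^2_s. \ee
For $\sigma=(\sigma_1,\sigma_2)=(0,0)$ this is (\ref{ode}). For $\sigma=(0,1)$ it is a diffusion on the line in a time-dependent medium. For $\sigma=(1,1)$ it is planar Brownian motion with the static drift $(1,\varphi_\omega)$.

\begin{theorem}\label{main3}
Let $\Lambda$ be dense, and fix $\sigma$, $a<b$ and $\eta>0$. There exists $\Phi$ satisfying part (1) of Theorem \ref{main1} such that, for a large set of phases and every starting point, almost surely
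\[ \liminf_{s\to\infty}\frac{x_s}{s}=a, \qquad \limsup_{s\to\infty}\frac{x_s}{s}=b. \]
\end{theorem}

Finally we consider the reaction-diffusion equation
\be\label{rd} u_t=u_{xx}+f_\omega(t,x,u), \qquad 0\le u\le1. \ee
We call $f_\omega$ {\em bistable} if it is Lipschitz, vanishes at $u=0$ and $u=1$, is negative for $0<u<\theta(t,x)$ and positive for $\theta(t,x)<u<1$ for some function $\theta$, and has $\partial_uf_\omega$ bounded above by a negative constant for $u$ near $0$ and $1$. Bistable fronts in media that depend almost periodically on time alone have an average speed \cite{Shen}. This does not extend to space-time media.

\begin{theorem}\label{main4}
Let $\Lambda$ be dense and let $-1<a<b<1$. There is a continuous function on $\Omega\times[0,1]$, defining bistable nonlinearities $f_\omega$, such that the following holds for a large set of phases. If $u$ solves (\ref{rd}) with continuous initial data tending to $1$ at $-\infty$ and to $0$ at $+\infty$, then $X_u(t)=\sup\{x:u(t,x)\ge1/2\}$ satisfies
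\[ \liminf_{t\to\infty}\frac{X_u(t)}{t}=a, \qquad \limsup_{t\to\infty}\frac{X_u(t)}{t}=b. \]
\end{theorem}

Section \ref{sec-flows} builds a periodic model, and Section \ref{sec-main} iterates it to prove Theorems \ref{main1} and \ref{main3}. Theorems \ref{main2} and \ref{main4} are proved in Sections \ref{sec-periods} and \ref{sec-fronts}.

\section{Background and precise definitions}\label{sec-defn}

\subsection{Almost periodic functions}

Let $\Omega=\operatorname{Hom}(\Lambda,\R/\Z)$. This is a compact metrizable group, and we give it the Haar probability measure. A point $z=(t,x)\in\R^2$ determines the element $\lambda\mapsto\lambda\cdot z$ of $\Omega$, and we write $\omega+z$ for the resulting action of $\R^2$. Every orbit is dense and equidistributed. For $\Phi\in C(\Omega)$ we set $\varphi_\omega(z)=\Phi(\omega+z)$. The functions obtained in this way are exactly the Bohr almost periodic functions with frequencies in $\Lambda$. By uniform continuity,
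\be\label{uniform} \sup_{\R^2}|\varphi_{\omega'}-\varphi_\omega|\to0 \quad\hbox{as } \omega'\to\omega. \ee
By duality, the closure of $\Lambda$ consists of the $\lambda\in\R^2$ with $\lambda\cdot z\in\Z$ for all $z\in\Per(\Lambda)$.

We write $\partial_t$, $\partial_x$ and $D^\alpha$ for derivatives along the orbits. Let $\Sm$ be the algebra of real functions on $\Omega$ for which all such derivatives, including the function itself, exist and are continuous on $\Omega$.

\subsection{Rotation intervals}

For $\Phi\in\A(\Lambda)$, let $x_\omega(t)$ be the solution of $x'=\varphi_\omega(t,x)$ with $x_\omega(0)=0$. Then $\omega\mapsto\omega+(t,x_\omega(t))$ is a continuous flow on $\Omega$, and $x_\omega(t)$ is the integral of $\Phi$ along this flow. By subadditivity, the limits
\[ \rho^-(\Phi)=\lim_{T\to\infty}\min_\omega\frac{x_\omega(T)}{T}, \qquad \rho^+(\Phi)=\lim_{T\to\infty}\max_\omega\frac{x_\omega(T)}{T} \]
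exist. The {\em rotation interval} is $\rot(\Phi)=[\rho^-(\Phi),\rho^+(\Phi)]$. Since orbits are dense, one gets the same interval by fixing a phase and varying the initial time and position.

\begin{lemma}\label{extremal}
Let $c$ be an endpoint of $\rot(\Phi)$. For a dense set of phases there is a solution with $x(t)/t\to c$ both as $t\to+\infty$ and as $t\to-\infty$.
\end{lemma}

\begin{proof}
Averaging along longer and longer extremal orbit segments gives an invariant probability measure for which $\Phi$ has mean $c$. Every invariant probability measure has its mean in $\rot(\Phi)$, so some ergodic component also has mean $c$. Birkhoff's theorem provides one phase as required. The property passes to the whole $\R^2$-orbit of that phase, which is dense.
\end{proof}

\subsection{Rotation forms}

A flow $x'=v(x)$ on a tiling space has the rotation form $dx/v$ \cite{ARS}. Seen in space-time, $dx/v-dt$ is a closed form that vanishes on the graphs of solutions. We take this as our model, with almost periodic coefficients in place of pattern equivariant ones.

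Fix $\sigma$, and let $Q=\frac12(\sigma_1^2\partial_t^2+\sigma_2^2\partial_x^2)$. A reader interested only in (\ref{ode}) may take $Q=0$. A {\em rotation form of slope $c$} is a form
\[ \mu=dx-c\,dt+dh, \qquad h\in\Sm, \]
whose {\em density} $m=1+\partial_xh$ is everywhere positive. Its {\em velocity} is
\[ v=\frac{c-\partial_th-Qh}{m}. \]
When $Q=0$ we have $\mu=m\,(dx-v\,dt)$.

\begin{lemma}\label{compare}
Let $\mu$ be a rotation form with slope $c$, density $m$ and velocity $v$. There is a constant $C$, depending only on $\mu$ and $\sigma$, such that for every $\Phi\in\A(\Lambda)$, every phase and every solution of (\ref{sde}) starting at a point $Z_0$,
\be\label{ito} x_s-cs=\int_0^s\big(m\,(\Phi-v)\big)(\omega+Z_r)\,dr+N_s+B_s. \ee
Here $|B_s|\le C(1+|Z_0|)$, and $N$ is a continuous martingale with $N_0=0$ and $\langle N\rangle_s\le Cs$. If $\sigma=0$, then $N=0$.
\end{lemma}

\begin{proof}
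The function $I(z)=x-ct+h(\omega+z)$ has bounded gradient, and $(\partial_t+\varphi_\omega\partial_x+Q)I=m\,(\Phi-v)$. Apply It\^o's formula to $I(Z_s)$ and substitute $t_s=t_0+s+\sigma_1W^1_s$. This gives (\ref{ito}) with $B_s=x_0+h(\omega+Z_0)-h(\omega+Z_s)$.
\end{proof}

\subsection{Pencils and shape changes}

A {\em pencil} over $[p,q]$ is a family of rotation forms $\mu_c=dx-c\,dt+dh_c$, for $c\in[p,q]$, with $h_c$ affine in $c$. We write $m_c$ for the densities and $V(\omega,c)$ for the velocities. Both $m_c$ and $m_cV(\cdot,c)$ are affine in $c$, so
\be\label{convex} V(\cdot,c)=\frac{(q-c)\,m_p\,V(\cdot,p)+(c-p)\,m_q\,V(\cdot,q)}{(q-c)\,m_p+(c-p)\,m_q}. \ee
The pencil is {\em increasing} if $V(\cdot,p)<V(\cdot,q)$ everywhere. By (\ref{convex}), $V$ is then strictly increasing in $c$. The {\em width} of the pencil is $\max\,(V(\cdot,q)-V(\cdot,p))$.

Write $h_c=\xi-c\tau$ with $\xi,\tau\in\Sm$. The {\em shape change} of the pencil is
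\[ S:\Omega\to\Omega, \qquad S(\omega)=\omega+(\tau(\omega),\xi(\omega)). \]
On each orbit it reads $(t,x)\mapsto(\hat t,\hat x)=(t+\tau,x+\xi)$. Therefore
\be\label{straight} S^*(dx-c\,dt)=\mu_c \quad\hbox{for all } c\in[p,q]. \ee
We will only pull back by $S$, so we never need it to be invertible.

\section{Periodic flows}\label{sec-flows}

In this section we work on a torus $\R^2/\Gamma$, where $\Gamma$ is a lattice, and we compute velocities with $Q=0$. We show that a pencil can have a wide range of slopes and still have a very small width.

\begin{prop}\label{model}
Let $p<p'<q'<q$, let $r\in(p,q)$, and let $\delta>0$. There exist a lattice $\Gamma$ and a smooth increasing pencil over $[p',q']$ on $\R^2/\Gamma$, of width less than $\delta$, whose velocity $G$ takes values in $(p,q)$, and for which the open set
\[ U=\{z : |G(z,c)-r|<\delta \hbox{ for all } c\in[p',q']\} \]
has normalized area greater than $1-\delta$.
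\end{prop}

\begin{proof}
We begin with two families of curves that have different average slopes, but are tangent wherever they cross. Pick $p_1\in(p,p')$ and $q_1\in(q',q)$, and write $p_1=c_0-d$ and $q_1=c_0+d$. Let $P:\R\to\R$ be smooth, with $P(0)=0$ and $P(t+1)=P(t)+1$, and with $P'$ zero on $\Z$ and positive elsewhere. We take $\max P'$ so close to $1$ that $c_0\pm dP'$ has values in $(p,q)$. Consider the curves
\[ x=c_0t\pm dP(t)+2dj, \qquad j\in\Z. \]
Those with the plus sign have average slope $q_1$, and the others have average slope $p_1$. Each family is invariant under the lattice $\Gamma$ generated by $(0,2d)$ and $(1,q_1)$, and projects to a closed curve in $\R^2/\Gamma$. Curves from different families meet only where $P(t)\in\Z$. There $t\in\Z$, and both curves have slope $c_0$.

The slope is thus a continuous function on the union of the two closed curves. Extend it to a continuous function $g_0:\R^2/\Gamma\to(p,q)$ that equals $r$ on a set of area greater than $1-\delta$. Choose $\kappa\in(0,\delta/6)$ with $p+3\kappa<g_0<q-3\kappa$, and a smooth $g$ with $|g-g_0|<\kappa$.

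Let $R(s)$ be the rotation number of the periodic equation $x'=g(t,x)+s$. It is continuous and non-decreasing in $s$. The curves with the plus sign are subsolutions for $s=\kappa$, so $R(\kappa)\ge q_1$. Likewise $R(-\kappa)\le p_1$. We can therefore find $s_-<s_+$ in $[-\kappa,\kappa]$ such that the numbers $c_\pm=R(s_\pm)$ satisfy $c_-<p'$ and $c_+>q'$, and such that both numbers $(c_\pm-q_1)/2d$ are irrational.

Next we find first integrals. Let $(s,c)$ be either $(s_-,c_-)$ or $(s_+,c_+)$. For solutions of $x'=g+s$, the return map $F:x(0)\mapsto x(1)-q_1$ induces a smooth diffeomorphism of $\R/2d\Z$ with irrational rotation number. Denjoy's Theorem \cite{Denjoy} says that such a map is topologically conjugate to a rotation. Thus there is an increasing homeomorphism $H$ of $\R$ with
\[ H(x+2d)=H(x)+2d, \qquad H\circ F=H+c-q_1. \]
Set $I(t_0,x_0)=H(x(0))$, where $x(\cdot)$ is the solution through $(t_0,x_0)$. Then $I$ is continuous, strictly increasing in $x$, and constant on solutions. The two identities for $H$ say that $I-(x-ct)$ is $\Gamma$-periodic.

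Now convolve $I$ with a smooth probability density supported in the disk of radius $\theta$, and call the result $I_\theta$. The function $I_\theta-(x-ct)$ is smooth and periodic. Since $\partial_xI$ is a positive measure of full support, $\partial_xI_\theta>0$. So $dI_\theta$ is a rotation form of slope $c$.

To estimate its velocity at a point $z$, let $w$ be a constant that exceeds $g+s$ on the disk of radius $2\theta$ around $z$. Segments of slope $w$ in this disk are supersolutions, so $I$ is non-decreasing along them. Hence $(\partial_t+w\partial_x)I_\theta(z)\ge0$, which means that the velocity at $z$ is at most $w$. The lower bound is similar. The velocity of $dI_\theta$ therefore tends uniformly to $g+s$ as $\theta\to0$.

For small $\theta$ we obtain rotation forms of slopes $c_\pm$ whose velocities satisfy $G_-<G_+$ and $|G_\pm-g_0|<3\kappa$. Interpolate affinely to get a pencil over $[c_-,c_+]$, and restrict it to $[p',q']$. By (\ref{convex}) this pencil is increasing, and all of its velocities are within $3\kappa$ of $g_0$. This gives every assertion.
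\end{proof}

\section{Non-existence of the rotation number}\label{sec-main}

Throughout this section $\Lambda$ is dense and $\sigma$ is fixed.

\subsection{Substituting one pencil into another}

Density is used only to place slow copies of a periodic model in $\Omega$. Let $\Gamma$ be a lattice with basis $e_1,e_2$ and dual basis $e_1^*,e_2^*$. For $\epsilon>0$, choose $\lambda_1,\lambda_2\in\Lambda$ with $|\lambda_i-\epsilon e_i^*|<\epsilon^2$, and let
\[ \pi_\epsilon:\Omega\to\R^2/\Gamma, \qquad \pi_\epsilon(\omega)=\omega(\lambda_1)e_1+\omega(\lambda_2)e_2. \]
This is a continuous homomorphism, and
\be\label{slow} \pi_\epsilon(\omega+z)=\pi_\epsilon(\omega)+\epsilon A_\epsilon z, \ee
where the matrices $A_\epsilon$ tend to the identity as $\epsilon\to0$. For small $\epsilon$, $\pi_\epsilon$ is onto, so it carries Haar measure to normalized area.

\begin{prop}\label{substitute}
Consider a pencil on $\Omega$ over $[p,q]$ with velocity $V$. Consider also a smooth pencil on $\R^2/\Gamma$ over $[p',q']\subset[p,q]$ whose velocity $G$, computed with $Q=0$, takes values in $(p,q)$. For all small $\epsilon$ there is a pencil on $\Omega$ over $[p',q']$, with velocity $V^\epsilon$, such that for every multi-index $\alpha$ (including $\alpha=0$),
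\be\label{approx} D^\alpha V^\epsilon(\omega,c)-(D^\alpha V)\big(\omega,G(\pi_\epsilon\omega,c)\big)\to0 \quad\hbox{as }\epsilon\to0, \ee
uniformly in $\omega$ and $c$. Here $D^\alpha V$ is taken with the slope held fixed.
\end{prop}

\begin{proof}
Let the two pencils be $\mu_c=dx-c\,dt+dh_c$ and $dx-c\,dt+dK_c$, and let $S$ be the shape change of the first. On $\Omega$ define
\[ k_c=\epsilon^{-1}K_c\circ\pi_\epsilon, \qquad \hat m_c=1+\partial_xk_c, \qquad g_c=\frac{c-\partial_tk_c}{\hat m_c}. \]
By (\ref{slow}), the first derivatives of $k_c$ differ by $o(1)$ from those of $K_c$ evaluated at $\pi_\epsilon\omega$, and each higher derivative of $k_c$ is $O(\epsilon)$. Also $\pi_\epsilon(S\omega)=\pi_\epsilon(\omega)+O(\epsilon)$. It follows that $\hat m_c$ is bounded, and bounded below by a positive constant, and that
\be\label{gG} g_c(S\omega)-G(\pi_\epsilon\omega,c)\to0. \ee
Moreover, every derivative of positive order of $g_c\circ S$ and of $\hat m_c\circ S$ tends to $0$. All these estimates are uniform in $\omega$ and $c$. In particular $g_c$ has values in $(p,q)$ when $\epsilon$ is small.

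The new pencil is
\[ \mu^\epsilon_c=S^*(dx-c\,dt+dk_c)=dx-c\,dt+d(h_c+k_c\circ S). \]
The function $h_c+k_c\circ S$ lies in $\Sm$ and is affine in $c$. Let $\hat m$ and $g$ denote the values of $\hat m_c$ and $g_c$ at $S\omega$. By (\ref{straight}), at the point $\omega$ we have
\[ \mu^\epsilon_c=\hat m\,(d\hat x-g\,d\hat t\,)=\hat m\,\mu_g. \]
So the density of $\mu_c^\epsilon$ is $\hat m\,m_g(\omega)$, which is positive.

Let $I$ be a primitive of $\mu_c^\epsilon$ on the orbit of $\omega$. The chain rule gives, at $\omega$,
\[ (\partial_t+Q)I=\hat m\,\big[(\partial_t+Q)\hat x-g\,(\partial_t+Q)\hat t\,\big]+E=-\hat m\,m_g(\omega)\,V(\omega,g)+E. \]
Each term of $E$ is a constant, times a second derivative of $k_c$ at $S\omega$, times two first derivatives of $(\hat t,\hat x)$. Thus $E$ and each of its derivatives is $O(\epsilon)$. We conclude that
\[ V^\epsilon(\omega,c)=V\big(\omega,g_c(S\omega)\big)-\frac{E}{\hat m\,m_g(\omega)}. \]
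When we apply $D^\alpha$, every term other than $(D^\alpha V)(\omega,g_c(S\omega))$ tends to $0$. Together with (\ref{gG}), this proves (\ref{approx}).
\end{proof}

\subsection{The induction}

Fix $a<b$ and $\eta>0$. Put $a_n=a-2^{-n}\eta$ and $b_n=b+2^{-n}\eta$. Let $r_n=a$ for even $n$ and $r_n=b$ for odd $n$. We construct increasing pencils $\mu^n$ over $[a_n,b_n]$, with velocities $V_n$. We start from $\mu^0_c=dx-c\,dt$, so that $V_0(\omega,c)=c$.

Given $\mu^n$, we make three choices, in the following order.

First, choose $0<\delta_n<2^{-n}\min(1,\eta)$ so that $|V_n(\omega,c)-V_n(\omega,c')|<2^{-n-1}$ whenever $|c-c'|<\delta_n$. Let $G$ and $U$ be given by Proposition \ref{model} for $a_n<a_{n+1}<b_{n+1}<b_n$, with $r=r_n$ and $\delta=\delta_n$. Let $U'$ be an open set, with closure in $U$, whose area is greater than $1-2^{-n}$.

Second, let $C_n$ be a constant for which Lemma \ref{compare} holds for both forms $\mu^n_{r_n\pm\delta_n}$. Choose $T_n\ge n+1$ with
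\be\label{Tn} C_n(1+n)\le\frac{\delta_nT_n}{2}, \qquad \frac{4C_n}{\delta_n^2T_n}\le2^{-n}. \ee
Then choose $R_n$ so that, for any drift with values in $[a_0,b_0]$, a solution of (\ref{sde}) with $|Z_0|\le n$ leaves the disk $|z|\le R_n$ by time $T_n$ with probability at most $2^{-n}$.

Third, apply Proposition \ref{substitute} to $\mu^n$ and $G$. Call the resulting pencil $\mu^{n+1}$, and let $E_n=\pi_\epsilon^{-1}(U')$. This is an open set of measure greater than $1-2^{-n}$. We take $\epsilon$ so small that:
\begin{enumerate}
\item[(i)] $V_n(\cdot,a_n)<V_{n+1}(\cdot,a_{n+1})<V_{n+1}(\cdot,b_{n+1})<V_n(\cdot,b_n)$.
\item[(ii)] The width of $\mu^{n+1}$ is less than $2^{-n}$.
\item[(iii)] $\sup|D^\alpha V_{n+1}|\le\sup|D^\alpha V_n|+2^{-n-1}\eta$ for $1\le|\alpha|\le n+1$, where the suprema are over all phases and slopes.
\item[(iv)] For $\omega\in E_n$, $|z|\le R_n$ and $c\in[a_{n+1},b_{n+1}]$,
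\[ V_n(\omega+z,r_n-\delta_n)<V_{n+1}(\omega+z,c)<V_n(\omega+z,r_n+\delta_n). \]
\end{enumerate}

All four conditions follow from (\ref{approx}). For (i), the inequalities $a_n<G(\cdot,a_{n+1})<G(\cdot,b_{n+1})<b_n$ hold on a compact torus, and $V_n$ is continuous and strictly increasing in the slope. This leaves a margin that does not depend on $\epsilon$. Condition (ii) comes from the choice of $\delta_n$, and (iii) is immediate. For (iv), equation (\ref{slow}) shows that $\pi_\epsilon(\omega+z)$ stays in a fixed compact subset of $U$ once $\epsilon$ is small, which again leaves a fixed margin.

\subsection{Proof of Theorems \ref{main1} and \ref{main3}}

By (i) and (ii), the sequences $V_n(\cdot,a_n)$ and $V_n(\cdot,b_n)$ converge uniformly to the same function $\Phi\in C(\Omega)$, and
\be\label{trapped} V_n(\cdot,a_n)<\Phi<V_n(\cdot,b_n) \quad\hbox{for all } n. \ee
In particular $a-\eta<\Phi<b+\eta$. By (iii), the derivatives of each order are bounded uniformly in $n$, and the first derivatives are bounded by $\eta$. By the Arzel\`a--Ascoli theorem each $\varphi_\omega$ is smooth and obeys the same bounds. This is part (1) of Theorem \ref{main1}.

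Apply Lemma \ref{compare} to $\mu^n_{b_n}$. By (\ref{trapped}) the integral in (\ref{ito}) is negative. Since $N_s/s\to0$ almost surely, $\limsup x_s/s\le b_n$. The same argument applies to $\mu^n_{a_n}$. Letting $n\to\infty$, we get, for every phase and starting point,
\be\label{outer} a\le\liminf_{s\to\infty}\frac{x_s}{s}\le\limsup_{s\to\infty}\frac{x_s}{s}\le b \quad\hbox{almost surely}. \ee
When $\sigma=0$ the estimates are uniform in the phase, so $\rot(\Phi)\subset[a,b]$.

Now suppose that $\omega\in E_n$ and $|Z_0|\le n$. By (iv) and (\ref{trapped}),
\[ V_n(\omega+z,r_n-\delta_n)<\Phi(\omega+z)<V_n(\omega+z,r_n+\delta_n) \quad\hbox{for } |z|\le R_n. \]
Apply Lemma \ref{compare} to the two forms $\mu^n_{r_n\pm\delta_n}$ at time $T_n$. Outside an event of probability at most $2^{-n}$, the path stays in the disk $|z|\le R_n$. The integral in (\ref{ito}) is then negative for the slope $r_n+\delta_n$ and positive for the slope $r_n-\delta_n$. By (\ref{Tn}) we have $|B_{T_n}|\le\delta_nT_n/2$. By (\ref{Tn}) and Chebyshev's inequality, each of the two martingales has $|N_{T_n}|\le\delta_nT_n/2$ outside an event of probability at most $2^{-n}$. Therefore
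\be\label{visit} \left|\frac{x_{T_n}}{T_n}-r_n\right|\le2\delta_n \quad\hbox{with probability at least } 1-3\cdot2^{-n}. \ee

Let $\Omega^*$ be the set of phases that lie in $E_n$ for infinitely many even $n$ and infinitely many odd $n$. It is a $G_\delta$ set, and it has full measure by the Borel--Cantelli lemma. So it is dense, and hence large. Fix $\omega\in\Omega^*$ and a starting point. By Borel--Cantelli again, almost surely the inequality in (\ref{visit}) holds for all large $n$ with $\omega\in E_n$. Thus $a$ and $b$ are both limit points of $x_s/s$. With (\ref{outer}), this proves Theorem \ref{main3}.

When $\sigma=0$ nothing is random, and the conclusion holds for every solution. This gives part (3) of Theorem \ref{main1}, and shows that $\rot(\Phi)$ is all of $[a,b]$. \qed

\section{Periods and uniqueness}\label{sec-periods}

\subsection{Periods constrain the rotation interval}

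The next proposition is essentially the uniqueness theory of \cite{JM, Herman, Kwapisz}. We include a short proof that treats all periods together.

\begin{prop}\label{period}
Suppose that $\Phi\in\A(\Lambda)$ has $\rot(\Phi)=[a,b]$ with $a<b$. If $(t_*,x_*)\in\Per(\Lambda)$, then $x_*=at_*$ or $x_*=bt_*$.
\end{prop}

\begin{proof}
Suppose not. Then $x_*-at_*$ and $x_*-bt_*$ are both nonzero.

First assume that they have opposite signs. After changing the sign of the period if needed, $t_*>0$ and $a<x_*/t_*<b$. The continuous function $\omega\mapsto x_\omega(t_*)-x_*$ takes both signs, since otherwise $\rot(\Phi)$ would lie on one side of $x_*/t_*$. Orbits are dense and connected, so this function has a zero on every orbit. Every phase therefore has a solution with $x(t+t_*)=x(t)+x_*$ for one value of $t$, and hence for all $t$. By Lemma \ref{extremal}, some phase also has a solution of speed $b$ in both time directions. These two distinct solutions must cross, which is impossible.

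Now assume that the signs agree. We may suppose that $x_*-ct_*>0$ for all $c\in[a,b]$. By the definition of $\rot(\Phi)$, after replacing the period by a large multiple we have
\be\label{gap} x(t-t_*)+x_*\ge x(t)+1 \ee
for all phases, all solutions and all $t$. Let $\gamma$ be a solution of speed $a$, with phase $\omega$. The translates $\gamma_j(t)=\gamma(t-jt_*)+jx_*$ are solutions with the same phase, and $\gamma_{j+1}\ge\gamma_j+1$ by (\ref{gap}).

Fix $T>|t_*|$, and let $L$ be a Lipschitz constant in $x$. By Lemma \ref{extremal} and (\ref{uniform}), there is a solution $y$ of speed $b$ whose phase $\omega'$ has $\sup|\varphi_{\omega'}-\varphi_\omega|<e^{-LT}/T$. By Gronwall's inequality, on any time interval of length $T$, $y$ stays within $1$ of the solution of phase $\omega$ with the same initial value. So $y(t)\le\gamma_j(t)$ implies $y(t+T)\le\gamma_{j+1}(t+T)$. Choosing $j$ with $y(0)\le\gamma_j(0)$, we get $y(nT)\le\gamma_{j+n}(nT)$ for all $n\ge0$. Divide by $nT$ and let $n\to\infty$ to obtain
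\[ b\le a+\frac{x_*-at_*}{T}. \]
This is false for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

If $[a,b]$ occurs, then by Proposition \ref{period} the group $\Per(\Lambda)$ lies in the union of the lines $\R(1,a)$ and $\R(1,b)$. A group contained in the union of two lines lies in one of them. This proves the ``only if'' part.

For the converse, the case $\Per(\Lambda)=0$ is Theorem \ref{main1}. In the remaining case we adapt the classical linear flow with a stopping point (see \cite{FM, Kwapisz}). By the symmetry $x\mapsto-x$ we may assume that $\Per(\Lambda)\subset\R(1,a)$. By the change of variables $x\mapsto x-at$ we may assume that $a=0$. Then $\Per(\Lambda)$ is a nonzero closed subgroup of $\R\times\{0\}$, so the closure of $\Lambda$ is $D\times\R$ with $D$ discrete. Hence $\Lambda\cap(\{0\}\times\R)$ is dense in $\{0\}\times\R$.

Choose $\nu_n>0$, for $n\ge0$, with $(0,\nu_n)\in\Lambda$ and $\nu_n\le4^{-n}\nu_0$. Let $\Phi\in\A(\Lambda)$ be given by
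\[ \varphi_0(t,x)=\sum_{n\ge0}2^{-n}\|\nu_nx\|, \]
where $\|\cdot\|$ is the distance to $\Z$. Since $\Phi\ge0$ and $x\equiv0$ is a solution, $\rho^-(\Phi)=0$.

If $\varphi_0(t,x)<4^{-n}$, then $\|\nu_0x\|<4^{-n}$ and $\|\nu_nx\|<2^{-n}$. For $n\geq 1$, the second condition holds on one interval of length $2^{1-n}/\nu_n$ per period $1/\nu_n$. Within this interval, the first condition holds on a set of length at most $2\cdot4^{-n}(2^{1-n}/\nu_n+1/\nu_0)$. By equidistribution, the open set $\{\Phi<4^{-n}\}$ has measure at most
\[ 2\cdot4^{-n}(2^{1-n}+4^{-n})\le6\cdot8^{-n}. \]
Hence $1/\Phi$ is integrable. By Birkhoff's theorem, for almost every phase the time $\int_0^X dx/\varphi_\omega(0,x)$ needed to travel from $0$ to $X$ is $O(X)$. So $\rho^+(\Phi)>0$. The equation is autonomous, so multiplying $\Phi$ by $b/\rho^+(\Phi)$ gives the rotation interval $[0,b]$. \qed

\subsection{Uniqueness for most parameters}

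The examples of Theorem \ref{main1} have to be finely tuned.

\begin{prop}\label{countable}
For any $\Lambda$ and any $\Phi\in\A(\Lambda)$, the interval $\rot(\Phi+s)$ is a single point for all but countably many $s\in\R$.
\end{prop}

\begin{proof}
It is enough to show that $\rho^+(\Phi)\le\rho^-(\Phi+s)$ for every $\Phi$ and every $s>0$, since the intervals then have disjoint interiors. By Lemma \ref{extremal} and (\ref{uniform}), we can find a solution $y$ for $\Phi+s$, of speed $\rho^-(\Phi+s)$ and phase $\omega$, and a solution $x$ for $\Phi$, of speed $\rho^+(\Phi)$ and phase $\omega'$, with $\sup|\varphi_{\omega'}-\varphi_\omega|<s$. Then $x$ is a subsolution of the equation for $y$, and cannot overtake $y$. But if $x$ had the greater speed, it would be below $y$ near $t=-\infty$ and above $y$ near $t=+\infty$.
\end{proof}

\section{Bistable fronts}\label{sec-fronts}

We choose the nonlinearity so that every solution of (\ref{ode}) carries an exact front. We then trap general solutions between two such fronts by the method of Fife and McLeod \cite{FMc}.

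\begin{proof}[Proof of Theorem \ref{main4}]
Let $\beta=(1-\max(|a|,|b|))/4$, and take $\Phi$ from Theorem \ref{main1} with $\eta=\beta/2$. We drop the phase from the notation. Then $|\varphi|\le1-3\beta$ and $|\varphi_x|\le\beta/2$. Define $f=0$ for $u\in\{0,1\}$, and otherwise
\[ f(t,x,u)=u(1-u)F, \qquad F=2u-1+\varphi\Big(t,\;x-\log\frac{1-u}{u}\Big). \]
This comes from a continuous function on $\Omega\times[0,1]$. We compute
\[ \partial_uF=2+\frac{\varphi_x}{u(1-u)}, \qquad \partial_uf=(1-2u)F+2u(1-u)+\varphi_x. \]
All first derivatives of $f$ are bounded, so $f$ is Lipschitz. When $|2u-1|>1-3\beta$, $F$ has the sign of $2u-1$. When $|2u-1|\le1-3\beta$, we have $u(1-u)\ge3\beta/4$, so $\partial_uF>0$. Thus $F$ changes sign exactly once. As $u$ tends to $0$ or $1$, we have $\partial_uf\le-3\beta+\beta/2+o(1)$ uniformly. So there is $\delta_0\in(0,1/4)$ such that $\partial_uf\le-2\beta$ whenever $u\le2\delta_0$ or $u\ge1-2\delta_0$. In particular $f$ is bistable. Extend $f$ to all $u\in\R$ with slope $-2\beta$ outside $[0,1]$, and let $L$ be its Lipschitz constant in $u$.

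Let $U(y)=1/(1+e^y)$, so that $U'=-U(1-U)$. For any $C^1$ function $Y(t)$, the function $w=U(x-Y(t))$ satisfies $x-\log\frac{1-w}{w}=Y$. Hence
\be\label{front} w_t-w_{xx}-f(t,x,w)=w(1-w)\big(Y'-\varphi(t,Y)\big). \ee

Put $\delta(t)=\delta_0e^{-\beta t}$ and $K=(L+\beta)/(\delta_0(1-\delta_0))$. Given a solution $X$ of (\ref{ode}), let $Y=X+2K\delta/\beta$. Since $|\varphi_x|\le\beta/2$, we have $Y'-\varphi(t,Y)\le-K\delta$. By (\ref{front}), $\underline u=w-\delta$ satisfies
\[ \underline u_t-\underline u_{xx}-f(t,x,\underline u)\le f(t,x,w)-f(t,x,w-\delta)+\beta\delta-K\delta\,w(1-w). \]
If $w\le\delta_0$ or $w\ge1-\delta_0$, the right side is at most $-2\beta\delta+\beta\delta$. Otherwise it is at most $0$ by the choice of $K$. So $\underline u$ is a subsolution. In the same way, $U(x-X+2K\delta/\beta)+\delta$ is a supersolution.

The initial data lie above the subsolution if $X(0)$ is sufficiently negative, and below the supersolution if $X(0)$ is sufficiently positive. The comparison principle gives solutions $X_-$ and $X_+$ of (\ref{ode}) such that, for all $t\ge0$,
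\[ U(x-X_-(t))-\tfrac14\le u(t,x)\le U(x-X_+(t))+\tfrac14. \]
Therefore $X_-(t)-\log3\le X_u(t)\le X_+(t)+\log3$. Part (3) of Theorem \ref{main1}, applied to both $X_-$ and $X_+$, completes the proof.
\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}[Forced maps of the line]\label{ex-forced}
Let $\alpha$ and $\beta$ be any two irrational numbers, and let $\Lambda=(\Z+\alpha\Z)\times(\Z+\beta\Z)$. This group is dense, $\Omega=\T^4$, and Theorem \ref{main1} yields an equation
\[ x'=\Phi(\omega_1+t,\ \omega_2+\alpha t,\ \omega_3+x,\ \omega_4+\beta x) \]
with rotation interval $[1,2]$ and with $\Phi>1/2$. By Fubini's theorem we can fix $\omega_1,\omega_3,\omega_4$ so that part (3) holds for almost every $\theta=\omega_2$. The time-1 map has the form
\[ \Psi:\T\times\R\to\T\times\R, \qquad \Psi(\theta,x)=\big(\theta+\alpha,\ x+\psi(\theta,x,\beta x)\big), \]
where $\psi\in C(\T^3)$ and $\psi>1/2$. Its fiber maps are increasing smooth diffeomorphisms. Its rotation interval is $[1,2]$, and for almost every $\theta$ no point $(\theta,x)$ has a rotation number.
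\end{example}

\begin{example}[Limits of periodic equations]
Take $\Lambda=\Z[1/2]^2$. Then $\varphi_\omega$ is a uniform limit of doubly periodic trigonometric polynomials, each of which has a rotation number. By Theorem \ref{main1} the limit need not have one. A map without a rotation number also appears in \cite[Example 6]{ARS}, where the cause is that the tiling space is not uniquely ergodic. Here the translation action on $\Omega$ is uniquely ergodic, and even equicontinuous.
\end{example}

\begin{example}[Failure of homogenization]
Take $\Phi$ from Theorem \ref{main1} and a phase as in part (3). The solution of
\[ y'=\varphi_\omega(t/\epsilon,y/\epsilon), \qquad y(0)=0, \]
is $y^\epsilon(t)=\epsilon\,x_\omega(t/\epsilon)$. As $\epsilon\to0$, the values $y^\epsilon(1)$ accumulate at every point of $[a,b]$. So there is no effective equation.
\end{example}

\section{Conclusions and open problems}

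We can now answer the three questions from the introduction.
\begin{enumerate}
\item An equation almost periodic in time and space need not have a rotation number, even when its velocity is bounded away from zero. This happens for every frequency module without a period, although only at countably many values of an additive parameter.
\item An interval $[a,b]$ with $a<b$ occurs exactly when all nonzero periods have slope $a$, or all have slope $b$.
\item Neither Brownian noise nor bistable reaction-diffusion restores a definite speed.
\end{enumerate}

Our results leave some questions of regularity open. The function $\Phi$ is smooth along the orbits, but we only show that it is continuous on $\Omega$. Suppose that $\Omega$ is a torus, that the frequencies are Diophantine, and that $\Phi$ is smooth on $\Omega$. Does (\ref{sde}) obey the law of large numbers when $\sigma_2>0$? Similarly, the nonlinearity in Theorem \ref{main4} is Lipschitz, and smooth for $0<u<1$, but we do not claim that it is $C^1$ up to $u=0$ and $u=1$. It would be interesting to have an example of the form $u(1-u)(u-\theta(t,x))$.

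One can also return to tilings. We used almost periodicity to obtain the slow maps $\pi_\epsilon$, which come from continuous eigenfunctions. A topologically weakly mixing space of planar tilings has no non-constant continuous eigenfunctions. Does Theorem \ref{main1} hold for weakly pattern equivariant equations on every repetitive non-periodic tiling of the plane?

\end{document}
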